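\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CH}{\mathbb{C}H}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convex Hypersurfaces in Complex Hyperbolic Space]
{Convex Hypersurfaces of Constant Curvature in Complex Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

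\begin{abstract}
We solve the asymptotic Plateau problem for convex hypersurfaces in complex
hyperbolic space. Let $f$ be a concave elliptic curvature function vanishing on
the boundary of the positive cone, such as the $n$-th root of the Gauss
curvature. Then the boundary of every $C^2$ domain at infinity is spanned by a
smooth complete strictly convex hypersurface with $f(\kappa)=\sigma$ and bounded
principal curvatures, for every positive $\sigma$ below the curvature of a
horosphere. This range is optimal, and nothing is assumed about the
characteristic points of the boundary. The same holds in the quaternionic and
Cayley hyperbolic spaces if the characteristic points are nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

This paper is concerned with the asymptotic Plateau problem for convex
hypersurfaces in the hyperbolic spaces $X=\F H^m$, $m\geq 2$. Here $\F$ stands
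for the complex numbers, the quaternions or, when $m=2$, the octonions. We
normalize the sectional curvatures to fill the interval $[-4,-1]$ and write
$\dim X=n+1$. For $A\subset X$, let $\pinf A$ be the set of its limit points on
the sphere at infinity $\pinf X$.

Let $\Lambda\subset\pinf X$ be a \emph{$C^2$ domain}, by which we mean a compact
$n$-dimensional $C^2$ submanifold with nonempty boundary $\Gamma$, and let
$\sigma>0$. We look for a closed convex set $C\subset X$, bounded by a smooth
hypersurface $\Sigma$, such that
\begin{equation}\label{eq1.1}
f(\kappa[\Sigma])=\sigma,
\end{equation}
\begin{equation}\label{eq1.2}
\pinf C=\Lambda .
\end{equation}
The principal curvatures $\kappa[\Sigma]=(\kappa_1,\dots,\kappa_n)$ are required
to be positive, and we call hypersurfaces with this property \emph{strictly
convex}. A solution $\Sigma$ is complete and properly embedded, and
$\pinf\Sigma=\Gamma$ (see Section~\ref{sec2}).

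We work in horospherical coordinates (see \cite{BTV,Go}),
\[ X=\{(z,t,y): z\in\F^{m-1},\ t\in\im\F,\ y>0\},\qquad
   \pinf X=\{y=0\}\cup\{\infty\}. \]
Put $\omega(w,z)=\im\sum\bar w_iz_i$. For each unit vector $\ve\in\im\F$ the skew
form $\omega_\ve=\langle\ve,\omega\rangle$ is nondegenerate. The following
translations, dilations and reflection are isometries of $X$:
\[
\begin{aligned}
T_{w,t'}(z,t,y)&=(w+z,\ t'+t+\omega(w,z),\ y),\\
\delta_\lambda(z,t,y)&=(\lambda z,\lambda^2t,\lambda y),\qquad
\iota(z,t,y)=(-z,t,y).
\end{aligned}
\]
The vector fields $X_v=\partial_v+\langle\omega(z,v),\nabla_t\rangle$,
$v\in\F^{m-1}$, span the horizontal distribution of $\pinf X$. For $\F=\C$ this
is the standard contact structure of the sphere. If $\varphi$ is a local defining
function of $\Lambda$, a point $\xi\in\Gamma$ is \emph{characteristic} when
$X_v\varphi(\xi)=0$ for all $v$. It is \emph{nondegenerate} when, in addition, the
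bilinear form $(u,v)\mapsto X_uX_v\varphi(\xi)$ is nondegenerate. In the complex
case characteristic points must occur whenever the Euler characteristic of
$\Gamma$ is not zero, for instance when $\Lambda$ is a ball.

The curvature function $f$ is smooth and symmetric in the cone
$K_n^+=\{\lambda\in\R^n:\lambda_1,\dots,\lambda_n>0\}$ and continuous on its
closure. We assume throughout that
\begin{equation}\label{eq1.3}
f_i=\frac{\partial f}{\partial\lambda_i}>0\ \text{ and $f$ is concave in }K_n^+,
\end{equation}
\begin{equation}\label{eq1.4}
f>0\ \text{ in }K_n^+,\qquad f=0\ \text{ on }\partial K_n^+,
\end{equation}
\begin{equation}\label{eq1.5}
f\text{ is homogeneous of degree one},\qquad f(1,\dots,1)=1 .
\end{equation}
The basic examples are $(H_n/H_l)^{1/(n-l)}$, $0\leq l<n$, where $H_l$ is the
normalized elementary symmetric function. The case $l=0$ corresponds to the Gauss
curvature. Concavity and homogeneity give
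\begin{equation}\label{eq1.6}
f(\lambda)\leq\sum f_i(\kappa)\lambda_i\quad(\kappa,\lambda\in K_n^+),
\qquad\text{in particular}\quad \sum f_i\geq1 .
\end{equation}
A horosphere has the principal curvature $2$ with multiplicity $k=\dim\im\F$, and
its other principal curvatures are $1$. We denote its curvature by
\[ \sigma_*=f(1,\dots,1,2,\dots,2)>1 . \]

Our main result is the following.

\begin{theorem}\label{th1}
Let $X=\CH^m$, $m\geq2$, let $\Lambda$ be any $C^2$ domain in $\pinf X$, and let
$f$ satisfy \eqref{eq1.3}--\eqref{eq1.5}. Then problem
\eqref{eq1.1}--\eqref{eq1.2} is solvable if and only if $\sigma<\sigma_*$. For
each $\sigma\in(0,\sigma_*)$ there are a solution $\Sigma$ and a constant $c$ with
\begin{equation}\label{eq1.7}
c^{-1}\leq\kappa_i\leq c\quad\text{on }\Sigma,\qquad 1\leq i\leq n .
\end{equation}
\end{theorem}

In particular, $\Gamma$ is spanned by a complete strictly convex hypersurface of
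any constant Gauss curvature in $(0,2)$.

\begin{theorem}\label{th2}
The conclusions of Theorem~\ref{th1} hold in the quaternionic hyperbolic spaces
and in the Cayley hyperbolic plane, provided all characteristic points of $\Gamma$
are nondegenerate.
\end{theorem}

This hypothesis is satisfied if $\Lambda$ is a convex body in the coordinates
$(z,t)$. Indeed, the symmetric part of $X_uX_v\varphi(\xi)$ is then semidefinite,
while its skew part is always nondegenerate.

In real hyperbolic space the problem was solved for the Gauss curvature by
Rosenberg and Spruck \cite{RS}. General curvature functions were treated by Guan,
Spruck and Szapiel \cite{GSS} for $\sigma^2>1/8$, and by Guan and Spruck \cite{GS}
for all $\sigma\in(0,1)$. See also Guan, Spruck and Xiao \cite{GSX} and, for recent
work on nonconvex solutions, Mei and Yan \cite{MY}. Much less is known in variable
curvature. Labourie \cite{La} studied surfaces of constant Gauss curvature in
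negatively curved three-manifolds. Smith \cite{S2} solved the problem in pinched
Cartan--Hadamard manifolds of any dimension for one curvature function, the special
Lagrangian curvature, and $\sigma<1$. He allows much more general data at infinity
and also proves uniqueness. His proof rests on a compactness theory specific to that
function, which is the square root of the Gauss curvature when $n=2$. Hypersurfaces
of constant mean curvature in rank one symmetric spaces were constructed by Casteras
and Ripoll \cite{CR}. To our knowledge Theorem~\ref{th1} is new already for the Gauss
curvature in $\CH^2$, for every value of $\sigma$.

The regularity assumed of $\Gamma$ cannot be lowered much.

\begin{theorem}\label{th3}
Let $X=\CH^m$ with $m\geq3$, let $f=H_n^{1/n}$ and let $0<\alpha<1$. There is a
domain $\Lambda$ of class $C^{1,\alpha}$ for which \eqref{eq1.1}--\eqref{eq1.2} has
no solution with bounded principal curvatures, whatever the value of $\sigma$.
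\end{theorem}

The spaces $X$ contain no totally umbilic hypersurfaces, so the usual barriers and
boundary estimates are not available. We use the convex hull $\hL$ of $\Lambda$ as an
obstacle, and approximate the solution by closed hypersurfaces. A maximum principle
for the largest principal curvature gives a bound which depends only on the distance
to $\hL$, uniformly up to infinity. The main difficulty is then to show that the limit
stays at a positive distance from $\hL$. By rescaling at infinity we reduce this to
the case of a quadric $\Gamma$, and further to the question of whether the geodesic
\[ \gamma=\{z=0,\ t=0\}, \]
issuing from a characteristic point, can lie on $\partial\hL$. One might expect this to
happen for a thin paraboloid $\Lambda=\{t\leq-M|z|^2\}\cup\{\infty\}$ in
$\pinf\CH^m$, since for large $M$ its hull is close to a half-plane with edge $\gamma$.
The next result shows that it never does.

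\begin{proposition}\label{prop1}
Let $D\subset X$ be a closed convex set with nonempty interior which contains $\gamma$
and is invariant under $\iota$ and all the $\delta_\lambda$. Then $\gamma\subset\inte D$.
\end{proposition}

The corresponding statement in real hyperbolic space is false, as a half-space shows.
Lytchak and Petrunin \cite{LP} found obstructions to geodesics on the boundary of a
convex set, in terms of Jacobi fields. The obstruction used here is of the next order
and comes from the form $\omega$.

\begin{remark}
We make no claim of uniqueness. We also do not know whether nondegeneracy is needed in
Theorem~\ref{th2}.
\end{remark}

Section~\ref{sec2} collects some facts on convex sets and proves that $\sigma<\sigma_*$
is necessary. The curvature estimate is derived in Section~\ref{sec3}. In
Section~\ref{sec4} it is used to construct a convex set which solves the equation away
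from $\hL$. Section~\ref{sec5} contains a maximum principle for the contact set, and
Section~\ref{sec6} the proof of Proposition~\ref{prop1}. The three theorems are proved in
Section~\ref{sec7}.

\section{Convex sets and barriers}
\label{sec2}

We write $o=(0,0,1)$. For $x=(z,t,y)\in X$ let $g_x=\delta_{1/y}\circ T_{z,t}^{-1}$, so
that $g_xx=o$.

Closed sets $A_j\subset X$ are said to converge to a closed set $A$ if
$\dist(\cdot,A_j)\to\dist(\cdot,A)$ locally uniformly. We allow $A=\emptyset$, so every
sequence has a convergent subsequence. For closed convex sets $C_j\to C$,
\begin{equation}\label{eq2.1}
\text{each compact subset of $\inte C$ lies in $\inte C_j$ for large $j$.}
\end{equation}
Indeed, if $x_j\notin\inte C_j$, moving a distance $\e$ along an outer normal ray of $C_j$
gives a point at distance at least $\e$ from $C_j$. Hence $x_j$ cannot converge to an
interior point of $C$. It follows that $\partial C_j\to\partial C$.

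For a nonempty closed set $A\subset\overline X=X\cup\pinf X$, let $\hull(A)$ be the
smallest closed convex subset of $\overline X$ containing $A$, and put
$\widehat A=\hull(A)\cap X$. We use the following theorem of Anderson \cite{An} and
Bowditch \cite{Bo}, valid in any Cartan--Hadamard manifold of pinched negative curvature.

\begin{theorem}\label{th2.1}
One has $\hull(A)\cap\pinf X=A\cap\pinf X$, and the map $A\mapsto\hull(A)$ is continuous
for the Hausdorff topology on closed subsets of $\overline X$.
\end{theorem}

Suppose $x_j\to\xi$, where $\xi$ is an interior point of a closed set
$\Lambda\subset\pinf X$. In coordinates with $\xi\neq\infty$ we have
$g_{x_j}\Lambda\to\pinf X$, and hence $g_{x_j}\hL\to X$. By \eqref{eq2.1},
\begin{equation}\label{eq2.2}
\text{all points of $X$ near an interior point of $\Lambda$ belong to $\inte\hL$.}
\end{equation}
A closed convex set $C$ with $\pinf C=\Lambda$ contains $\hL$. So \eqref{eq2.2} gives
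$\pinf(\partial C)\subset\partial\Lambda$. Equality holds, since each point of
$\partial\Lambda$ is a limit of points in $C$ and of points outside $C$.

A continuous function $\phi$ is called \emph{$\theta$-convex} if $\phi''\geq\theta$ in the
sense of distributions along every unit speed geodesic in its domain. This holds if at each
point $\phi$ is touched from below by a smooth function whose Hessian there is at least
$\theta$.

\begin{lemma}\label{lem2.2}
Let $C\neq\emptyset,X$ be closed and convex, and let $s$ be the signed distance to
$\partial C$, positive outside $C$. At every $x\in X$, $s$ is touched from below by a smooth
function $\tilde s$ with $|\bar\nabla\tilde s|=1$, whose Hessian at $x$ has on
$(\bar\nabla\tilde s)^\perp$ the eigenvalues $\tanh s(x)$ and $2\tanh 2s(x)$, with
multiplicities $n-k$ and $k$. Consequently:
\begin{enumerate}
\item[(i)] $\cosh s$ is $(\sinh\e\tanh\e)$-convex on $\{s>\e\}$ for every $\e>0$;
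\item[(ii)] $e^{Ns}$ is $(-2)$-convex on $X$ for every $N>0$;
\item[(iii)] if $s(x)>0$, the level set of $\tilde s$ satisfies
$f(\kappa)\geq\sigma_*\tanh s(x)$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in\partial C$ be nearest to $x$. There is a unit vector $\nu$ at $q$ such that
\[ x=\exp_q(s(x)\nu),\qquad \langle\exp_q^{-1}p,\nu\rangle\leq0\quad\text{for all }p\in C. \]
For $x\notin C$ this is the first variation formula, and for $x\in\partial C$ it follows by
taking a limit. For $x\in\inte C$, a vector at $q$ with the second property must be normal to
the ball $B_{|s(x)|}(x)\subset C$, and so has the first property too.

The hypersurface $P=\exp_q(\nu^\perp)$ misses $\inte C$, and its second fundamental form
vanishes at $q$. Along the geodesic from $q$ to $x$, the $P$-Jacobi fields are spanned by
parallel fields multiplied by $\cosh r$ or $\cosh2r$. Thus $P$ has Fermi coordinates near
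this segment. Their normal coordinate $\tilde s$ has the stated Hessian, and
$\tilde s(x)=s(x)$.

Let $x'$ be near $x$. If $x'\in C$, then $\tilde s(x')\leq0$ and a segment of length
$|\tilde s(x')|$ joins $x'$ to $P$, so $s(x')\geq\tilde s(x')$. If $x'\notin C$, the shortest
segment from $x'$ to $C$ stays in the coordinate neighborhood and ends where $\tilde s\leq0$,
so again $s(x')\geq\tilde s(x')$.

Assertions (i) and (iii) are now immediate. For (ii), the Hessian of $e^{N\tilde s}$ at $x$ is
nonnegative if $s\geq0$, and is at least $-4N|s|e^{-N|s|}>-2$ if $s<0$.
\end{proof}

\begin{lemma}\label{lem2.3}
Let $\Lambda\neq\pinf X$ be closed with nonempty interior, and let $\Sigma=\partial C$ solve
\eqref{eq1.1}--\eqref{eq1.2}. Then $\sigma<\sigma_*$, and
$\tanh\dist(x,\hL)\leq\sigma/\sigma_*$ for all $x\in C$.
\end{lemma}

\begin{proof}
Consider the horoballs centered at an interior point of $\Lambda$. By \eqref{eq2.2} they meet
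$\Sigma$ in compact sets, and the small ones lie in $C$. The largest one contained in $C$
therefore touches $\Sigma$, which gives $\sigma\leq\sigma_*$. If equality held, the strong
maximum principle would show that the horosphere lies in $\Sigma$. Then $C$ would be a
horoball, contrary to \eqref{eq1.2}.

Next let $U_j$ be closed neighborhoods of $\Lambda$ in $\overline X$ which decrease to
$\Lambda$. Since $C\setminus U_j$ is bounded, $\dist(\cdot,\widehat U_j)$ attains a maximum
$r_j$ on $C$. If $r_j>0$, the level set in Lemma~\ref{lem2.2}(iii) touches $C$ from outside at a
maximum point, so $\sigma\geq\sigma_*\tanh r_j$. Finally, $\widehat U_j\to\hL$ by
Theorem~\ref{th2.1}.
\end{proof}

\section{Curvature estimates}
\label{sec3}

In this section we prove an estimate of Pogorelov type whose constants do not depend on the
size of the hypersurface. The third derivatives are handled as in Sheng, Urbas and Wang
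\cite{SUW} and Guan and Spruck \cite{GS}, by sorting the indices according to the ratio
$f_i/f_1$. Convex ambient functions, and the distinction between bounded and unbounded
$\sum f_i$, are used for a similar purpose by Smith \cite{S1}, under an additional condition on
$f$. The following lemma allows us to work with \eqref{eq1.3}--\eqref{eq1.5} alone.

\begin{lemma}\label{lem3.1}
For every $M$ there is an $N$ with the following property. If $\kappa\in K_n^+$,
$\sum f_i(\kappa)\leq M$ and $\kappa_1=\max_i\kappa_i\geq Nf(\kappa)$, then
\[ \sum f_i\kappa_i(\kappa_1-\kappa_i)\geq\tfrac14\kappa_1f(\kappa). \]
\end{lemma}

\begin{proof}
Otherwise the inequality fails along a sequence with $f(\kappa)=1$, $\kappa_1\to\infty$ and
$f_i(\kappa)\to p_i\geq0$. By \eqref{eq1.6}, $f(\lambda)\leq\sum p_i\lambda_i$ for all
$\lambda\in K_n^+$. Let $J=\{i:p_i>0\}$. Far out in the sequence, each $i\in J$ satisfies
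$f_i\geq p_i/2$ and $\kappa_i\leq1/f_i\leq\kappa_1/2$. Hence
\[ \sum f_i\kappa_i(\kappa_1-\kappa_i)\geq\frac{\kappa_1}4\sum_{i\in J}p_i\kappa_i
   \geq\frac{\kappa_1}4f(\kappa), \]
a contradiction.
\end{proof}

\begin{theorem}\label{th3.2}
Let $\Sigma\subset X$ be a strictly convex hypersurface without boundary, and let $\eta$ and
$\psi>0$ be smooth functions on a neighborhood of $\Sigma$. Suppose that
$\Sigma_+=\Sigma\cap\{\eta\geq0\}$ is compact and that on $\Sigma_+$
\[
\begin{gathered}
f(\kappa)=\psi,\qquad \bar\nabla^2\eta\geq\theta>0,\\
\eta+|\bar\nabla\eta|+\psi^{-1}+\psi+|\bar\nabla\psi|+|\bar\nabla^2\psi|\leq A .
\end{gathered}
\]
Then $\eta^\beta\kappa_{\max}\leq c$ on $\Sigma_+$, where $\beta$ and $c$ depend only on $X$,
$f$, $\theta$ and $A$.
\end{theorem}

\begin{proof}
Let $\beta\geq2$, to be fixed below. We compute at a point where $\eta^\beta\kappa_{\max}$ attains
a positive maximum on $\Sigma_+$. Take an orthonormal frame, parallel along the geodesics of
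$\Sigma$ through this point, in which the second fundamental form at the point is
$h_{ij}=\kappa_i\delta_{ij}$ with $\kappa_1=\kappa_{\max}$. We may assume $\kappa_1\geq1$ and
$\eta\kappa_1\geq\beta$. Further indices on $h$, $\eta$ and $\psi$ denote covariant derivatives on
$\Sigma$. The constants $c$ and $c_0$ below do not depend on $\beta$.

Put $\cF=\sum f_i\geq1$ and $a_i=h_{11i}/\kappa_1$. Since $\log h_{11}+\beta\log\eta$ has a local
maximum, $a_i=-\beta\eta_i/\eta$ and
\begin{equation}\label{eq3.1}
0\geq\frac1{\kappa_1}\sum f_ih_{11ii}-\Big(1+\frac1\beta\Big)\sum f_ia_i^2
     +\frac\beta\eta\sum f_i\eta_{ii}.
\end{equation}
With $\nu$ the outer normal,
$\eta_{ii}=\bar\nabla_{ii}\eta-\kappa_i\bar\nabla_\nu\eta$, and likewise for $\psi$. Thus
\begin{equation}\label{eq3.2}
\sum f_i\eta_{ii}\geq\theta\cF-c,\qquad \psi_{11}\geq-c\kappa_1 .
\end{equation}
By the Codazzi equation, $h_{ijl}-h_{ilj}$ is a component of $\bar R(\nu,\cdot,\cdot,\cdot)$. This
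tensor is bounded, and its covariant derivative on $\Sigma$ is $O(\kappa_1)$. Together with the
Ricci identity and the Gauss equation this gives
\begin{equation}\label{eq3.3}
\begin{aligned}
h_{i11}&=h_{11i}+O(1),\\
h_{11ii}&=h_{ii11}+\kappa_1\kappa_i(\kappa_1-\kappa_i)+O(\kappa_1).
\end{aligned}
\end{equation}

Write the equation as $F(h_{ij})=\psi$ and differentiate it twice:
\[ \sum f_ih_{ii11}=\psi_{11}-F^{ij,rs}h_{ij1}h_{rs1}. \]
Let $I=\{i:f_i>8f_1\}$. By symmetry, $\kappa_i<\kappa_1$ for $i\in I$. For concave $f$, the
formula of Andrews \cite{And} and Gerhardt \cite{Ge} for the second derivatives of $F$ yields
\[ -F^{ij,rs}h_{ij1}h_{rs1}\geq2\sum_{i\in I}\frac{f_i-f_1}{\kappa_1-\kappa_i}h_{i11}^2 . \]
Therefore, by \eqref{eq3.3},
\begin{equation}\label{eq3.4}
-\frac1{\kappa_1}F^{ij,rs}h_{ij1}h_{rs1}\geq\frac74\sum_{i\in I}f_i\frac{h_{i11}^2}{\kappa_1^2}
\geq\frac32\sum_{i\in I}f_ia_i^2-c\cF .
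\end{equation}
For $i\notin I$ we have $f_i\leq8f_1\leq8\psi/\kappa_1$, so
\begin{equation}\label{eq3.5}
\sum_{i\notin I}f_ia_i^2\leq\frac{c\beta^2}{\kappa_1\eta^2}\leq\frac{c\beta}\eta .
\end{equation}
As $1+1/\beta\leq3/2$, inserting \eqref{eq3.2}--\eqref{eq3.5} into \eqref{eq3.1} leads to
\[ \sum f_i\kappa_i(\kappa_1-\kappa_i)+\Big(\frac{\beta\theta}\eta-c_0\Big)\cF
   \leq\frac{c_0\beta}\eta . \]
Now fix $\beta=\max\{2,2c_0A/\theta\}$. The coefficient of $\cF$ is then at least
$\beta\theta/(2\eta)$, and the first sum is nonnegative. Hence $\cF\leq2c_0/\theta$. By
Lemma~\ref{lem3.1}, either $\kappa_1\leq N\psi$ or $\psi\kappa_1/4\leq c_0\beta/\eta$. In both cases
$\eta\kappa_1$ is bounded, and so is $\eta^\beta\kappa_1$.
\end{proof}

\section{The obstacle problem}
\label{sec4}

Fix $\sigma\in(0,\sigma_*)$, and choose $R$ with $\sigma_*\tanh R>\sigma$. Consider the closed convex
sets which are bounded by a smooth strictly convex hypersurface with $f(\kappa)\geq\sigma$, and let
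$\cS$ be the family of all their limits. It is closed under limits and invariant under isometries.

\begin{proposition}\label{prop4.1}
Let $\Lambda\neq\pinf X$ be closed with nonempty interior, and put $d=\dist(\cdot,\hL)$. There is a set
$C\in\cS$ with $\hL\subset C\subset\{d\leq R\}$ such that $\partial C\setminus\hL$ is smooth, strictly
convex and satisfies \eqref{eq1.1}. For each $\e>0$, a bound \eqref{eq1.7} holds on
$\partial C\cap\{d\geq\e\}$.
\end{proposition}

\begin{proof}
\emph{Step 1. Smoothing the obstacle.} Let $\chi_j\geq0$ be a smooth compactly supported approximate
identity on the isometry group $G$. The functions
\[ v_j(x)=\int_Gd(gx)\chi_j(g)\,dg+\frac1j\cosh\dist(o,x) \]
are smooth and proper, have positive definite Hessian, and converge to $d$ locally uniformly. If
$\e_j\to0$ slowly enough, the sets $D_j=\{v_j\leq\e_j\}$ are compact, have smooth strictly convex
boundary, and converge to $\hL$.

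Put $d_j=\dist(\cdot,D_j)$. On $X\setminus\inte D_j$, let $F_j(x)>0$ be the value at $x$ of $f(\kappa)$
for the parallel hypersurface of $\partial D_j$ through $x$. By Lemma~\ref{lem2.2}(iii), $F_j>\sigma$ on
$\{d_j=R\}$. For $j>1/R$ choose a smooth function $\psi_j\geq\sigma$ with
\[ \psi_j>F_j\ \text{ on }\partial D_j,\qquad\psi_j=\sigma\ \text{ on }\{d_j\geq1/j\}. \]

\emph{Step 2. A closed solution of $f(\kappa)=\psi_j$.} For a smaller class of functions $f$, closed
solutions between barriers were found by Gerhardt \cite{Ge}. We use the degree theory of Li \cite{Li}.
In this step $j$ is fixed and constants may depend on it. For $0\leq\mu\leq1$ consider strictly convex
normal graphs over $\partial D_j$, of height $0\leq u\leq R$, which satisfy
\begin{equation}\label{eq4.1}
f(\kappa)=\mu\psi_j+(1-\mu)e^{R/2-d_j}F_j .
\end{equation}
Comparison with the parallel hypersurfaces gives $f(\kappa)\geq F_j$ at a maximum of $u$ and
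$f(\kappa)\leq F_j$ at a minimum. The right side of \eqref{eq4.1} is larger than $F_j$ at height $0$ and
smaller than $F_j$ at height $R$. Hence $0<u<R$.

The graph bounds a convex set \cite{Al}, which contains $D_j$. There is an $r>0$ such that at each point
of $\partial D_j$ a ball of radius $r$ touches from inside. The convex set contains the cone joining a point
of the graph to the ball at its foot point. This cone has axis $-\bar\nabla d_j$, and its opening angle is
bounded below. So $\langle\nu,\bar\nabla d_j\rangle$ has a positive lower bound, that is, $|\nabla u|$ is
bounded.

Theorem~\ref{th3.2} with $\eta=\cosh\dist(o,\cdot)$ bounds the principal curvatures. By \eqref{eq1.4} they
stay in a compact subset of $K_n^+$. The equation is thus uniformly elliptic, and it is concave in
$\nabla^2u$. The Evans--Krylov and Schauder estimates bound all derivatives of $u$, uniformly in $\mu$.
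Consequently, for large $c$ the degree of \eqref{eq4.1} on
\[ \{u:\ 0<u<R,\ \ \kappa_i>c^{-1},\ \ \|u\|_{C^{4,\alpha}}<c\} \]
is defined and independent of $\mu$.

For $\mu=0$ the comparison above shows that $u\equiv R/2$ is the only solution. On constant functions, the
operator $f(\kappa)-e^{R/2-u}F_j$ equals $(1-e^{R/2-u})F_j$. Its linearization at $u\equiv R/2$ therefore has
the form $-a^{il}\nabla_{il}+b^i\nabla_i+F_j$ with $(a^{il})>0$, and is invertible. So the degree is $\pm1$,
and \eqref{eq4.1} is solvable for $\mu=1$. The solution bounds a set $C_j\in\cS$ with
$D_j\subset C_j\subset\{d_j\leq R\}$.

\emph{Step 3. The limit.} A subsequence of the $C_j$ converges to some $C\in\cS$, and
$\hL\subset C\subset\{d\leq R\}$. Given $\e>0$ and $j>4/\e$, apply Theorem~\ref{th3.2} to
$\partial C_j\cap\{d_j>\e/4\}$ with
\[ \psi=\sigma,\qquad\eta=\cosh d_j-\cosh(\e/3). \]
By Lemma~\ref{lem2.2}(i), $\theta$ and $A$ depend only on $\e$, $R$ and $\sigma$. Hence on
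$\partial C_j\cap\{d_j\geq\e/2\}$ the vector $\kappa$ lies in a compact subset of $K_n^+$ which does not depend
on $j$.

By \eqref{eq2.1} and \eqref{eq2.2}, the $C_j$ contain a fixed ball for large $j$. Near any point of
$\partial C\setminus\hL$, the $\partial C_j$ are therefore radial graphs about its center with bounded gradient.
The interior Evans--Krylov and Schauder estimates show that they converge smoothly, and the proposition follows.
\end{proof}

\section{A maximum principle for the contact set}
\label{sec5}

It remains to study the contact set $\hL\cap\partial C$. The equation enters only through the following lemma.

\begin{lemma}\label{lem5.1}
Let $C\in\cS$ and $p\in\partial C$. Suppose that near $p$ the set $C$ contains $\{\phi\leq0\}$, where $\phi$ is
smooth, $\phi(p)=0$ and $\bar\nabla\phi(p)\neq0$. Then the boundary of $\{\phi\leq0\}$ has positive principal
curvatures at $p$.
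\end{lemma}

\begin{proof}
Let $C_j\to C$ be as in the definition of $\cS$. Put $\phi_\e=\phi+\e\dist(p,\cdot)^2$, and let $B$ be a closed ball
about $p$ of small radius $r$. The compact set $\partial B\cap\{\phi_\e\leq\e r^2/2\}$ lies in $\inte C$, and hence in
$\inte C_j$ for large $j$. Also $p$ is a limit of points of $\partial C_j$. So the minimum of $\phi_\e$ on
$B\setminus\inte C_j$ is attained in the interior of $B$. As $\bar\nabla\phi_\e\neq0$, it is attained on $\partial C_j$.

At this point a sublevel set of $\phi_\e$ touches $\partial C_j$ from inside. Its principal curvatures are therefore
positive and satisfy $f\geq\sigma$. Letting $r\to0$ and then $\e\to0$, we find that the principal curvatures in question
lie in $\overline{K_n^+}$ and satisfy $f\geq\sigma$. By \eqref{eq1.4} they are positive.
\end{proof}

We call $p\in Z$ a \emph{peak} of a closed set $Z\subset X$ if some function which is $\theta$-convex near $p$, with
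$\theta>0$, has a local maximum on $Z$ at $p$. After subtracting a small multiple of $\dist(p,\cdot)^2$ we may take the
maximum to be strict. The next proposition is a convex counterpart of Rossi's local maximum modulus principle \cite{Ro}.

\begin{proposition}\label{prop5.2}
Let $\Lambda\subset\pinf X$ be closed with nonempty interior, let $C\supset\hL$ be closed and convex, and put
$Z=\hL\cap\partial C$. If $Z$ is not empty, then $\pinf Z$ has at least two points and $Z\subset\hull(\pinf Z)$.
\end{proposition}

\begin{proof}
We first show that $\hL$ has no peak. Otherwise there are a closed ball $B$ about a point $p\in\hL$, a continuous convex
function $\phi$ on $B$ and an $\e>0$ such that $\phi(p)=0$ and $\phi<-\e$ on $\hL\cap\partial B$. Consider the closed set
\[ D=\hL\setminus\{x\in B:\phi(x)>-\e\}. \]
A segment with endpoints in $D$ lies in $\hL$. It meets $B$, if at all, in a segment at whose endpoints $\phi\leq-\e$. So
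$D$ is convex. But $\pinf D=\Lambda$ and $p\notin D$, which contradicts the definition of $\hL$.

Next we show that $Z$ has no peak. Suppose that $\phi$ is $\theta$-convex near $p$ and has a strict local maximum
$\phi(p)=0$ on $Z$. Choose a closed ball $B$ about $p$ so small that $\phi<\theta/4$ on $B$ and $\phi<0$ on
$Z\cap\partial B$. Let $s$ be the signed distance to $\partial C$. By Lemma~\ref{lem2.2}(ii) the functions
\[ \Phi_N=\phi+\frac\theta4\big(e^{Ns}-1\big) \]
are $\theta/2$-convex on $B$. On $\hL\cap B$ they decrease as $N\to\infty$, with limit $\phi$ on $Z$ and $\phi-\theta/4$ off
$Z$. This limit is negative on the compact set $\hL\cap\partial B$, so $\Phi_N<0$ there for large $N$. Since $\Phi_N(p)=0$,
the maximum of $\Phi_N$ on $\hL\cap B$ is attained in the interior of $B$. This gives a peak of $\hL$, which is impossible.

In particular $Z$ is not compact, since a maximum point of $\cosh\dist(o,\cdot)$ would be a peak. Let $U_j$ be closed
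neighborhoods of $\pinf Z$ in $\overline X$ which decrease to $\pinf Z$. The set $Z\setminus U_j$ is bounded. If $Z$ were not
contained in $\widehat U_j$, then $\cosh\dist(\cdot,\widehat U_j)$ would attain its maximum on $Z$ outside $\widehat U_j$. By
Lemma~\ref{lem2.2}(i) this would be a peak. Hence $Z\subset\widehat U_j$, and Theorem~\ref{th2.1} gives
$Z\subset\hull(\pinf Z)$. The hull of a single ideal point does not meet $X$, so $\pinf Z$ has at least two points.
\end{proof}

\section{Symmetric convex sets}
\label{sec6}

In this section we prove Proposition~\ref{prop1}. We recall some totally geodesic subspaces of $X$ \cite{BTV,Go}. The fixed
set $L=\{z=0\}$ of $\iota$ is a real hyperbolic space, with half-space coordinates $(t,y^2/2)$. For each unit vector
$\ve\in\im\F$, the set
\[ X^\ve=\{z\in(\R+\R\ve)^{m-1},\ t\in\R\ve\} \]
is a totally geodesic copy of $\CH^m$, with its own horospherical coordinates.

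The space $\CH^m$ consists of the negative lines in $\C\times\C^{m-1}\times\C$ for the Hermitian form
\[ \langle(a,z,b),(a',z',b')\rangle=z\cdot\bar z'-a\bar b'-b\bar a' . \]
With $\im\C$ identified with $\R$, the point $(z,t,y)$ is $[\frac12(|z|^2+y^2)+it:z:1]$, and $\delta_\lambda$ acts by
$(a,z,b)\mapsto(\lambda a,z,b/\lambda)$. If $U,U'$ are negative vectors and $\langle U,U'\rangle$ is real and negative, then
$[U+U']$ lies on the geodesic segment from $[U]$ to $[U']$.

\begin{proof}[Proof of Proposition~\ref{prop1}]
The open segment from an interior point of $D$ to any other point of $D$ lies in $\inte D$. Taking the midpoint of an interior
point and its image under $\iota$, we find a point $x_0\in L\cap\inte D$. The dilations are transitive on $\gamma$, so we only
need one point of $\gamma\cap\inte D$. Thus we may assume $x_0\notin\gamma$.

Choose $\ve$ with $x_0\in X^\ve$, and work in $X^\ve=\CH^m$. The geodesic $\gamma$ divides the hyperbolic plane $L\cap X^\ve$
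into the two sides $t>0$ and $t<0$. It suffices to find points of $D$ on both sides, because the segment from $x_0$ to one of
them then crosses $\gamma$.

For $(\zeta,\tau)$ near the origin of $\C^{m-1}\times\R$ put
\[ p(\zeta,\tau)=[e^{i\tau}:\zeta:1],\qquad E=\{(\zeta,\tau):p(\zeta,\tau)\in D\}. \]
The point $p(0,\tau)$ lies in $L$ and has $t=\sin\tau$. It is on the segment from $p(\zeta,\tau)$ to its reflection
$p(-\zeta,\tau)$. So we must show that $\tau$ takes both signs on $E$.

Let $(\zeta,\tau)$ and $(\zeta',\tau)$ belong to $E$. Applying $\delta_2$ and $\delta_{1/2}$, we see that
\[ U=(2e^{i\tau},\zeta,\tfrac12),\qquad U'=(\tfrac12e^{i\tau},\zeta',2) \]
represent points of $D$. Let
\begin{equation}\label{eq6.1}
\vartheta=\arg\big(-\langle U,U'\rangle\big)=\arg\big(17\cos\tau+15i\sin\tau-4\,\zeta\cdot\bar\zeta'\big).
\end{equation}
Then $\langle U,e^{i\vartheta}U'\rangle$ is real and negative, and so $[U+e^{i\vartheta}U']\in D$. The first and last entries of
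this vector have the same modulus. Hence $(\hat\zeta,\hat\tau)\in E$, where
\begin{equation}\label{eq6.2}
\hat\zeta=\frac{2(\zeta+e^{i\vartheta}\zeta')}{1+4e^{i\vartheta}},\qquad
\hat\tau=\tau+\arg\frac{4+e^{i\vartheta}}{1+4e^{i\vartheta}}=\tau-\frac35\vartheta+O(\vartheta^2).
\end{equation}

We first use this with $\zeta'=\zeta$. By \eqref{eq6.1}, $\vartheta=(\frac{15}{17}+o(1))\tau$ as $(\zeta,\tau)\to0$. Thus
\begin{equation}\label{eq6.3}
\hat\zeta=\big(\tfrac45+o(1)\big)\zeta,\qquad\hat\tau=\big(\tfrac8{17}+o(1)\big)\tau,
\end{equation}
and the two scalar factors depend only on $|\zeta|$ and $\tau$.

The segment from $x_0$ to $p(0,0)$, together with the dilations, provides interior points $p(0,\tau_0)$ of $D$ with $|\tau_0|$
as small as we please. So $E$ contains a sphere $\{|\zeta|=r_0,\ \tau=\tau_0\}$, $r_0>0$, arbitrarily close to the origin.
Iterating \eqref{eq6.3}, we obtain spheres $\{|\zeta|=r_l,\ \tau=\tau_l\}\subset E$ with
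\[ \tfrac34r_l\leq r_{l+1}\leq\tfrac9{10}r_l,\qquad|\tau_{l+1}|\leq\tfrac12|\tau_l|. \]
Since $\frac12<(\frac34)^2$, it follows that $r_l\to0$ and $\tau_l=o(r_l^2)$.

Finally take $|\zeta|=r_l$, $\tau=\tau_l$ and $\zeta'=\mp i\zeta$, so that $\zeta\cdot\bar\zeta'=\pm ir_l^2$. Then \eqref{eq6.1} and
\eqref{eq6.2} give
\[ \vartheta=\mp\tfrac4{17}r_l^2+o(r_l^2),\qquad\hat\tau=\pm\tfrac{12}{85}r_l^2+o(r_l^2). \]
For large $l$ both signs occur, as required.
\end{proof}

\section{Tangent sets and proofs of the theorems}
\label{sec7}

We say that a nonempty closed set $\Lambda\subset\pinf X$ is \emph{detached} if $\hL\subset\inte C$ for every $C\in\cS$ which
contains $\hL$. This property is invariant under isometries. The sets $\{\infty\}$ and $\pinf X$ have it trivially. A
\emph{tangent set} of $\Lambda$ at a point $\xi\neq\infty$ is a Hausdorff limit of sets $g_{x_j}\Lambda$, where $x_j\in X$ and
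$x_j\to\xi$.

\begin{lemma}\label{lem7.1}
Let $\hL\subset C\in\cS$, and suppose that all tangent sets of $\Lambda$ at $\xi$ are detached. Then there is no sequence
$x_j\in\hL$ with $x_j\to\xi$ and $\dist(x_j,\partial C)\to0$.
\end{lemma}

\begin{proof}
Given such a sequence, we may assume that $g_{x_j}\Lambda\to\Lambda'$ and $g_{x_j}C\to C'\in\cS$. By Theorem~\ref{th2.1},
$o\in\widehat{\Lambda'}\subset C'$. By \eqref{eq2.1}, $o\notin\inte C'$. So $\Lambda'$ is not detached.
\end{proof}

At an interior point of $\Lambda$ the only tangent set is $\pinf X$. At boundary points we have the following description.

\begin{lemma}\label{lem7.2}
Suppose that $\Lambda=\{\varphi\leq0\}$ near $\xi\neq\infty$, where $\varphi\in C^2$, $\varphi(\xi)=0$ and $d\varphi(\xi)\neq0$. Then
every tangent set at $\xi$ is $\{\infty\}$, or $\pinf X$, or of one of the forms
\begin{equation}\label{eq7.1}
\{\ell(z)\leq c\}\cup\{\infty\},\qquad\text{$\ell\neq0$ real linear},
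\end{equation}
\begin{equation}\label{eq7.2}
\{\langle\ve,t\rangle\leq Q(z,z)+\ell(z)+c\}\cup\{\infty\},
\end{equation}
where in \eqref{eq7.2} $|\ve|=1$, $Q$ is a real symmetric bilinear form and $\ell$ is real linear. The form \eqref{eq7.2} occurs
only if $\xi$ is characteristic. If $\xi$ is moreover nondegenerate, then $\omega_\ve-2Q$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $x_j=(z_j,t_j,y_j)\to\xi$. The functions $\varphi_j=\varphi\circ T_{z_j,t_j}$ converge in $C^2$ near the origin to
$\varphi_\infty=\varphi\circ T_\xi$. On any bounded set, and for large $j$, $g_{x_j}\Lambda$ is given by
$\varphi_j(y_jz,y_j^2t)\leq0$. By Taylor's formula, locally uniformly in $(z,t)$,
\[ \varphi_j(y_jz,y_j^2t)=c_j+y_j\ell_j(z)+y_j^2\big(\langle\mathbf a,t\rangle+P(z,z)\big)+o(y_j^2). \]
Here $c_j=\varphi_j(0)$, $\ell_j=D_z\varphi_j(0)$, $\mathbf a=\nabla_t\varphi_\infty(0)$ and $P=\frac12D_z^2\varphi_\infty(0)$. Divide
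by $|c_j|+y_j|\ell_j|+y_j^2$. Along a subsequence the quotients converge to
\[ \Psi=c'+\ell'(z)+b\big(\langle\mathbf a,t\rangle+P(z,z)\big),\qquad b\geq0,\quad|c'|+|\ell'|+b=1 . \]
If $b>0$ then $\ell_j\to0$, so $\xi$ is characteristic and $\mathbf a\neq0$. Thus in all cases $d\Psi\neq0$ wherever $\Psi=0$, and
$\{\Psi\leq0\}$ is empty or unbounded. Hence $g_{x_j}\Lambda\to\{\Psi\leq0\}\cup\{\infty\}$.

For $b=0$ this is one of the first three sets listed. For $b>0$ it is \eqref{eq7.2} with $\ve=\mathbf a/|\mathbf a|$ and
$Q=-P/|\mathbf a|$. In that case $X_uX_v\varphi(\xi)=|\mathbf a|(\omega_\ve-2Q)(u,v)$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem7.3}
The sets \eqref{eq7.1} are detached.
\end{lemma}

\begin{proof}
After a translation, $c=0$. The set $\Lambda$ is then invariant under the dilations and under the $T_{w,t'}$ with $\ell(w)=0$. The
orbits in $X$ of the group they generate are the level sets of $\ell(z)/y$. Now $\hL$ is a closed connected union of orbits, and
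$\pinf\hL=\Lambda$. Hence $\hL=\{\phi\leq0\}$, where $\phi=\ell(z)/y-c_0$ for some $c_0\in\R$.

Suppose that $\hL\subset C\in\cS$ and $p\in\hL\cap\partial C$. By Lemma~\ref{lem5.1} the principal curvatures of $\partial\hL$ at $p$
are positive. So $e^{N\phi}$ has positive definite Hessian at $p$ for large $N$, and $p$ is a peak of $\hL$. We saw in the proof of
Proposition~\ref{prop5.2} that $\hL$ has no peak.
\end{proof}

\begin{lemma}\label{lem7.4}
A set of the form \eqref{eq7.2} is detached if $\F=\C$, or if $\omega_\ve-2Q$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\Lambda$ be such a set, let $\hL\subset C\in\cS$, and suppose that $Z=\hL\cap\partial C$ is not empty. By
Lemmas~\ref{lem7.1}--\ref{lem7.3}, each point of $\pinf Z$ other than $\infty$ is a characteristic point of $\partial\Lambda$. By
Proposition~\ref{prop5.2} there is at least one such point, and we translate it to the origin. This does not change $\ve$ or $Q$, and
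it makes $\ell=0$ and $c=0$.

Let $V=\{w:\omega_\ve(w,\cdot)=2Q(w,\cdot)\}$. A point $(w,t')\in\partial\Lambda$ is characteristic exactly when $w\in V$. On
$V\times V$ the skew form $\omega_\ve$ equals the symmetric form $2Q$, so both vanish there. The characteristic set is therefore
$V\times\ve^\perp$, and
\[ \pinf Z\subset\pinf Y,\qquad Y=\{z\in V,\ t\in\ve^\perp\}\subset X . \]

Under either hypothesis $Y$ is totally geodesic. If $V=0$, it is a vertical subspace of $L$. If $\F=\C$, then $\ve^\perp=0$ and the
Hermitian product is real on $V$. A unitary change of the variable $z$ then carries $V$ to some $\R^l\subset\C^{m-1}$, and $Y$ to a
standard real hyperbolic subspace. Proposition~\ref{prop5.2} now gives $Z\subset Y$.

On the other hand, $\Lambda$ contains $0$ and $\infty$, has interior points, and is invariant under $\iota$ and the dilations.
Proposition~\ref{prop1} shows that $\gamma\subset\inte\hL$. For $(w,t')\in V\times\ve^\perp$ the translation $T_{w,t'}$ preserves the
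function $\langle\ve,t\rangle-Q(z,z)$, and hence preserves $\hL$. The images of $\gamma$ under these translations cover $Y$. So
$Z\subset Y\subset\inte\hL\subset\inte C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
The condition $\sigma<\sigma_*$ is necessary by Lemma~\ref{lem2.3}. Assume that it holds, choose coordinates with $\infty\notin\Lambda$,
and let $C$ be the set given by Proposition~\ref{prop4.1}. It contains $\hL$ and lies within a bounded distance of $\hL$, so
$\pinf C=\Lambda$.

By Lemmas~\ref{lem7.2}--\ref{lem7.4}, all tangent sets at all points of $\Lambda$ are detached. Lemma~\ref{lem7.1} therefore shows that
every sequence $x_j\in\hL$ with $\dist(x_j,\partial C)\to0$ is bounded. In particular $\hL\cap\partial C$ is compact, and by
Proposition~\ref{prop5.2} it is empty. Hence no such sequence exists, that is,
\[ \dist(\partial C,\hL)>0 . \]
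By Proposition~\ref{prop4.1}, the hypersurface $\Sigma=\partial C$ is smooth and satisfies \eqref{eq1.1} and \eqref{eq1.7}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\Lambda$ coincide with $\{t\leq-|z|^{1+\alpha}\}$ near the origin and have smooth boundary elsewhere. As $\lambda\to\infty$, the sets
$\delta_\lambda\Lambda$ converge to $\{z=0,\ t\leq0\}\cup\{\infty\}$. The hull of this arc is a half-plane in the complex geodesic $L$.

Suppose that $\partial C$ is a solution with bounded principal curvatures, and choose $\lambda_j\to\infty$ so that
$C_j=\delta_{\lambda_j}C$ converges to a set $C'$. By Theorem~\ref{th2.1} and Lemma~\ref{lem2.3}, $C'$ is nonempty and lies within a bounded
distance of $L$. Thus $\partial C'\neq\emptyset$, and by the curvature bound $\partial C'$ contains a piece of a $C^1$ hypersurface. Hence
$r=\sup_{C'}\dist(\cdot,L)$ is positive and finite.

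The function $\rho=\log\cosh\dist(o,\cdot)$ is proper and has bounded gradient and Hessian. So $\dist(\cdot,L)-\e\rho$ attains its maximum
over $C'$ on a compact set, on which $\dist(\cdot,L)\to r$ as $\e\to0$. For large $j$ the same function has a local maximum on $C_j$ near this
set. There one of its level sets touches $C_j$ from outside. Letting $j\to\infty$ and then $\e\to0$, we conclude that $\sigma^n$ is at least the
Gauss curvature of the tube of radius $r$ about $L$.

This tube has the principal curvatures $\tanh r$, $\coth r$ and $2\coth2r$, with multiplicities $2$, $2m-4$ and $1$. Since $m\geq3$,
\[ \sigma^n\geq2\coth2r\,(\coth r)^{2m-6}>2=\sigma_*^n , \]
which contradicts Lemma~\ref{lem2.3}.
\end{proof}

\end{document}
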